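\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{assumptions}[thm]{Assumptions}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\map}{\dashrightarrow}
\newcommand{\red}{\operatorname{red}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\auto}{\operatorname{Aut}^{\circ}}
\newcommand{\auts}{\operatorname{\mathbf{Aut}}}

\begin{document}

\title[Untwisting Abelian fiber spaces]{A short proof of the untwisting theorem\\ for Abelian fiber spaces}
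\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koll\'ar's theorem on Tate-Shafarevich twists with a rational section. It allows log terminal singularities in every characteristic.
\end{abstract}

\maketitle

An elliptic surface with no multiple fibers can be reglued along its fibers so that it acquires a section. Koll\'ar \cite{K} extended this result of Kodaira to Abelian fiber spaces of any dimension, building on his study of birational group actions \cite{KN}. This note gives a direct proof, which uses no result of either paper; see (\ref{prev}) for a comparison.

\begin{defn}[Abelian fiber spaces]\label{afs}
Let $\pi:X\to Z$ be a proper morphism of normal, integral algebraic spaces with $\pi_*\OO_X=\OO_Z$, and let $K$ be the function field of $Z$. We call $\pi$ an {\it Abelian fiber space} if $X_K$ is a torsor under an Abelian variety $A$ over $K$. We write the action additively, and set $d:=\dim A$ and $X_B:=X\times_ZB$. Rational sections of $\pi$ are identified with $K$-points of $X_K$.
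\end{defn}

\begin{defn}[Translation-twists]\label{tw}
Following \cite[24]{K}, let $\auto(X/Z)\subset A(K)$ be the subgroup of those $b$ that satisfy two conditions.
\begin{enumerate}
\item Translation by $b$ extends to an automorphism of $X$, whose restriction to each fiber $X_z$ lies in the identity component of $\auts(X_z)$.
\item At each codimension 1 point of $Z$, the point $b$ specializes into the identity component of the N\'eron model of $A$.
\end{enumerate}
Both can be tested over the strict Henselizations of $Z$.

A {\it translation-twist} of $X$ is an algebraic space obtained from an \'etale cover $\{U_i\to Z\}$ by gluing the $X_{U_i}$ along a cocycle that lies in $\auto$ over every connected component of every $U_i\times_ZU_j$.
\end{defn}

\begin{assumptions}\label{ass}
We work with Abelian fiber spaces such that
\begin{enumerate}
\item $Z$ is excellent, and $\pi$ is projective \'etale locally on $Z$,
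\item every fiber $X_z$ has pure dimension $d$, and $\red X_z$ is geometrically reduced,
\item over the local ring of each codimension 1 point of (an \'etale chart of) $Z$, the space $X$ is log terminal and $K_{X/Z}$ is numerically $\pi$-trivial.
\end{enumerate}
These are implied by the assumptions \cite[38.1--7]{K}. Outside characteristic 0 the latter require terminal singularities; that log terminal should be enough is suggested in \cite[38.4$'$]{K}.
\end{assumptions}

Here is the statement over $\CC$, which is \cite[Thms.4 and 8]{K}. The version over arbitrary bases, \cite[Thm.40]{K}, is Theorem~\ref{main}.

\begin{thm}[Untwisting]\label{main.C}
Let $\pi:X\to Z$ be an Abelian fiber space of finite type over $\CC$ that satisfies (\ref{ass}); local projectivity in the Euclidean topology is also allowed. Let $\eta$ be a class in $H^{2d}(X,\ZZ)$, or in $H^0(Z,R^{2d}\pi_*\ZZ)$, that has degree $1$ on a general fiber.

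Then $\eta$ canonically determines a translation-twist $\TT_\eta(X/Z)\to Z$ of $X$ and a rational section $s_\eta$ of it, compatibly with smooth base change.
\end{thm}

\begin{say}[Plan of the proof]\label{plan}
As in \cite{K}, we get local rational sections by adding up the points of multisections, and then glue by the translations that match these sections. The issue is to show that these translations are regular.

(\ref{plan}.1) {\it Regularity.} Take any family of translations $\tau(w)$ parametrized by a smooth $Z$-scheme $W$. We show that $\tau(w')-\tau(w)$ acts regularly on $X$ for $(w,w')$ near the diagonal. On the diagonal it is the identity. Since poles of functions occur along divisors, it is enough to check regularity at the codimension 1 points of $X\times_Z(\mbox{diagonal})$, and there it follows from a discrepancy formula.

(\ref{plan}.2) {\it Slices.} We use all multisections that are cut out by $d$ equations, and call them slices. They have intersection numbers with the components of all fibers. Varying the coefficients of the equations moves a slice in a smooth family, whether or not $\pi$ is flat. With (\ref{plan}.1), this shows that a numerically trivial combination of slices adds up to an element of $\auto(X/Z)$.

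(\ref{plan}.3) {\it Gluing.} Locally on $Z$, $\eta$ is the class of a combination of slices. Two such combinations differ by a numerically trivial one, so (\ref{plan}.2) gives the gluing maps.
\end{say}

\begin{say}[Previous work]\label{prev}
The theorem, the sums of multisections, the gluing, and the idea of connecting multisections by smooth families are all due to Koll\'ar \cite{K}. Corollary~\ref{homot} is a form of \cite[Thm.34]{K}, and Theorem~\ref{slice.thm} corresponds to \cite[Thm.31]{K}.

The proof of regularity in \cite{K} rests on \cite[1, 36, 37, 47]{KN}. These give the rigidity of small modifications and the action of the identity component of the N\'eron model, extending work of Hanamura \cite{Han}; the log terminal case goes through the minimal model program. Section~\ref{sec.tr} replaces all of this. Section~\ref{sec.sl} replaces the Hilbert schemes, Chow fibers and chains of projections of \cite[Secs.2--4]{K}. N\'eron models appear here only because condition (\ref{tw}.2) mentions them.

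Passing to the difference map and intersecting a polar divisor with the diagonal is the method of Weil's extension theorem for maps to group schemes \cite[Sec.4.4]{BLR}. We apply it with $X$ as the target. Comparing divisors by means of an invariant form goes back to N\'eron; see \cite[Sec.4.3]{BLR}.

For Lagrangian fibrations, twists and their sections are studied in \cite{AR, BKV}, and smooth groups of translations over the whole base are constructed in \cite{Kim, dCKS}. No such group is needed below. For the elliptic case see the references in \cite[14]{K}.
\end{say}

\section{Examples}

Two examples over $\CC$ explain the form of (\ref{plan}.1). They are not used in the proofs. The first shows why one has to take differences.

\begin{exmp}\label{ex1}
Let $X'\to Z$ be a minimal elliptic surface over a curve germ, with central fiber $C_0+C_1$ of type $I_2$ and zero section through $C_0$. Contract $C_1$ to get $X$. Let $W:=X'\setminus C_0$, and let $\tau:W_K\to A$ be the identity. Translation by $\tau(w)$ interchanges $C_0$ and $C_1$, so on $X_W$ it contracts a divisor. The differences $\tau(w')-\tau(w)$ preserve $C_1$, and they do act on $X$.
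\end{exmp}

The second shows that (\ref{plan}.1) fails for log canonical singularities.

\begin{exmp}\label{ex2}
Let $C$ be an elliptic curve and $Z=\Aff^1$. Blow up $(0,0)\in C\times Z$, and contract the birational transform of $C\times\{0\}$. The resulting surface $X$ has a simple elliptic singularity, and $K_X\sim 0$. Translation by a nonzero $c\in C$ moves the blown-up point, so it is not an automorphism of $X$. Thus (\ref{plan}.1) fails for $W=C\times Z$.
\end{exmp}

\section{Families of translations}\label{sec.tr}

In Sections~\ref{sec.tr}--\ref{sec.sl}, $Z$ is an affine scheme, and $\pi$ is projective and satisfies (\ref{ass}). Smooth morphisms are separated and of finite type. We say that $(z,Z)$ is {\it strictly local} if the base has been replaced by its strict Henselization at a point; $z$ is then the closed point.

\begin{thm}\label{diag}
Let $W\to Z$ be smooth and $\tau:W_K\to A$ a $K$-morphism. There is an open neighborhood $N\subset W\times_ZW$ of the diagonal such that translation by $\tau(w')-\tau(w)$ extends to an automorphism of $X_N$ over $N$.
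\end{thm}

The proof is given in (\ref{diag.pf}). The first lemma reduces it to codimension 1.

\begin{lem}\label{ext}
Let $Y$ be a normal $Z$-scheme of finite type, and $Y_0\subset Y$ a closed subscheme, locally defined by a regular sequence. Let $\psi:Y\map X$ be a rational map and $\psi_0:Y_0\to X$ a morphism, both over $Z$. Assume that, at every point $\xi$ of codimension $\leq 1$ in $Y_0$, the map $\psi$ is defined and $\psi(\xi)=\psi_0(\xi)$.

Then $\psi$ is defined at every point of $Y_0$.
\end{lem}

\begin{proof}
Pick $y\in Y_0$ and an affine open $V\subset X$ containing $\psi_0(y)$. Localize $Y$ at $y$. Then $\psi_0(Y_0)\subset V$, so, for $g\in\OO(V)$, the pull-back $\psi^*g$ is a rational function that is regular at every point of codimension $\leq 1$ in $Y_0$.

Suppose that $\psi^*g$ has a pole along a prime divisor $D$. If $Y_0$ is defined by a regular sequence of length $n$, then
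$$
\dim (D\cap Y_0)\geq \dim Y-1-n=\dim Y_0-1.
$$
So $D$ contains a point of codimension $\leq 1$ in $Y_0$, a contradiction. As $Y$ is normal, $\psi^*g\in\OO_{Y,y}$ for every $g$. Hence $\psi$ is defined at $y$.
\end{proof}

In the next two lemmas $Z$ is the spectrum of a DVR with uniformizer $t$ and residue field $k$, and $W\to Z$ is smooth of relative dimension $n$, with $W$ connected. Discrepancies are denoted by $a(E,X)$ and $a(E,X,\Delta)$, as in \cite[Sec.2.1]{Sing}. We use one fact about them: if $D$ is a regular divisor on a regular scheme $Y$, then $a(E,Y,D)\geq 0$ for every exceptional divisor $E$ over $Y$ \cite[2.11]{Sing}. This does not rely on resolution of singularities.

\begin{lem}\label{discr}
Let $E$ be a divisor over $X_W$ with $\ord_Et>0$. Then $a(E,X_W)>-1$. If $a(E,X_W)\leq 0$, then there is a normal, proper, birational model $X'\to X$ such that $E$ is a divisor on $X'_W$.
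\end{lem}

\begin{proof}
The residue field of $\ord_E$ has transcendence degree $d+n$ over $k$. The function field of $X_W$ has transcendence degree $n$ over that of $X$, so restricting the valuation to the latter lowers this number by at most $n$. Thus there are rational functions $g_1,\dots,g_d$ on $X$ whose restrictions to $E$ are algebraically independent over $k$.

Let $h:X'\to X$ be the normalized graph of $(g_1,\dots,g_d):X\map(\PP^1)^d_Z$, and let $\zeta$ be the generic point of the center of $E$ on $X'_W$. By the choice of the $g_i$, the image of $\zeta$ in $X'$ is the generic point of a component $F$ of the $d$-dimensional closed fiber. There $X'$ and $F$ are regular, hence $X'_W$ and $F_W$ are regular at $\zeta$. Near $\zeta$ we have
$$
K_{X'_W}+F_W=h_W^*K_{X_W}+\bigl(1+a(F,X)\bigr)F_W,
$$
and therefore
$$
a(E,X_W)=a(E,X'_W,F_W)+\bigl(1+a(F,X)\bigr)\ord_EF_W.
$$
The last term is positive, since $X$ is log terminal. If $E$ is exceptional over $X'_W$, we get $a(E,X_W)>0$. Otherwise $E$ is a component of $F_W$, and $a(E,X_W)=a(F,X)>-1$.
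\end{proof}

The first assertion shows that (\ref{ass}.3) is preserved by smooth base change. This is clear for (\ref{ass}.1--2).

\begin{lem}\label{codim1}
Given $\tau:W_K\to A$, set $\phi(x,w):=\bigl(x+\tau(w),w\bigr)$. Let $\xi$ be a generic point of the closed fiber of $X_W\to Z$. Then there is a proper, birational $X'\to X$ such that $\phi:X_W\map X'_W$ is a local isomorphism at $\xi$.
\end{lem}

\begin{proof}
Let $\omega\neq 0$ be a translation invariant $d$-form on $X_K$, viewed as a rational section of $\omega_{X/Z}$. Its divisor is supported on the closed fiber and is numerically trivial. Let $c\in\QQ$ be maximal such that $D:=\dv\omega-c\dv t$ is effective. Then $D$ omits a component of the closed fiber. If $D\neq 0$, then, the fiber being connected, some curve in it meets $D$ without lying in $D$. This contradicts numerical triviality, so $\dv\omega=c\dv t$.

Shrinking $W$ around the image of $\xi$, choose a generator $\omega'$ of $\Omega^n_{W/Z}$. The divisor of $\omega\wedge\omega'$ on $X_W$ is again $c\dv t$. Hence
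$$
a(E,X_W)=\ord_E(\omega\wedge\omega')-c\cdot\ord_Et
$$
for every divisor $E$ over $X_W$. Since $\phi$ preserves $\omega\wedge\omega'$ and $t$, it preserves discrepancies.

Thus $\phi$ carries the divisor $\overline{\{\xi\}}$ to a divisor $E$ over $X_W$ with $a(E,X_W)=0$. By (\ref{discr}), $E$ is a divisor on some $X'_W$. Then $\phi$ identifies the local ring of $X'_W$ along $E$ with the local ring of $X_W$ at $\xi$.
\end{proof}

\begin{say}[Proof of Theorem~\ref{diag}]\label{diag.pf}
The scheme $Y:=X\times_ZW\times_ZW$ is smooth over $X$, hence normal. The subscheme $Y_0:=(w=w')\cong X_W$ is a section of a smooth projection $Y\to X_W$, so it is locally defined by a regular sequence. Consider
$$
\psi:Y\map X,\qquad \psi(x,w,w'):=x+\tau(w')-\tau(w).
$$
This is a morphism over the generic point of $Z$. Wherever it is defined on $Y_0$, it agrees with the projection $\psi_0:Y_0\to X$.

Let $\xi\in Y_0\cong X_W$ be a codimension 1 point that does not lie over the generic point of $Z$. Since $\pi$ is equidimensional, $\xi$ lies over a codimension 1 point of $Z$. Localize $Z$ there, and take $\phi$ and $X'$ as in (\ref{codim1}). Then $\psi$ is the composite
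$$
Y\stackrel{\alpha}{\map}X'_W\stackrel{\phi^{-1}}{\map}X_W\longrightarrow X,
\qquad \alpha(x,w,w'):=\bigl(x+\tau(w'),w\bigr).
$$
The first coordinate of $\alpha$ is that of $\phi(x,w')$. So $\alpha$ is defined at $\xi$, and $\alpha(\xi)=\phi(\xi)$ because $w=w'$ on $Y_0$. As $\phi^{-1}$ is defined at $\phi(\xi)$, we see that $\psi$ is defined at $\xi$.

By (\ref{ext}), $\psi$ is defined along all of $Y_0$. Since $\pi$ is proper, it is defined on $X_N$ for some open neighborhood $N$ of the diagonal. We may take $N$ invariant under $(w,w')\mapsto(w',w)$. Then the translations by $\pm\bigl(\tau(w')-\tau(w)\bigr)$ are both morphisms $X_N\to X_N$, and they are inverse to each other. \qed
\end{say}

\begin{cor}\label{homot}
Let $(z,Z)$ be strictly local, $W\to Z$ smooth with connected fibers, and $\tau:W_K\to A$ a $K$-morphism. Then $\tau(\sigma')-\tau(\sigma)\in\auto(X/Z)$ for any two sections $\sigma,\sigma':Z\to W$.
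\end{cor}

\begin{proof}
Theorem~\ref{diag} applies, since $W$ and $\tau$ are defined over an \'etale neighborhood. Put $w=\sigma$ in it. We get an open set $W_\sigma\supset\sigma(Z)$ such that translation by $\tau-\tau(\sigma)$ is an automorphism of $X_{W_\sigma}$.

The fibers of $W\to Z$ are irreducible, so those of $W_\sigma\to Z$ are connected. For $y\in Z$, the induced morphism $(W_\sigma)_y\to\auts(X_y)$ sends $\sigma(y)$ to the identity, so it lands in the identity component. If $y$ has codimension 1, the same holds for the morphism to the N\'eron model that extends $\tau-\tau(\sigma)$. Therefore $\tau(\rho)-\tau(\sigma)\in\auto(X/Z)$ for every section $\rho$ of $W_\sigma$.

Finally, $W_\sigma\cap W_{\sigma'}$ is smooth over $Z$ with nonempty closed fiber, so it has a section $\rho$. Now subtract $\tau(\rho)-\tau(\sigma')$ from $\tau(\rho)-\tau(\sigma)$.
\end{proof}

\section{Slices}\label{sec.sl}

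\begin{defn}\label{slice}
Let $B$ be a Noetherian $Z$-scheme. A {\it slice} over $B$ is a closed subscheme $T\subset X_B$, finite over $B$, which is the zero scheme of $d$ functions $f_1,\dots,f_d$ on some open neighborhood of $T$. Base changes and connected components of slices are slices. A {\it slice cycle} is a formal $\ZZ$-linear combination of slices, a disjoint union being identified with the sum. The following standard constructions extend linearly to slice cycles.

(\ref{slice}.1) {\it Intersection numbers.} For a closed subscheme $S$ of a geometric fiber $X_b$, let $(T\cdot S)$ be the Euler characteristic of the Koszul complex of $f_1,\dots,f_d$ on $S$. It is a linear function of the $d$-cycle of $S$. For a reduced component $F$ of $X_b$, it is the sum of the Hilbert-Samuel multiplicities of the ideal of $T$ at the points of $T\cap F$; see \cite[Chaps.IV--V]{Ser}. Thus $(T\cdot F)\geq 0$, with equality iff $T\cap F=\emptyset$. If $F$ is smooth along $T\cap F$, then $(T\cdot F)$ is the length of $T\cap F$.

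(\ref{slice}.2) {\it Conservation of number.} If $B$ is connected and $S\subset X_B$ is closed and flat over $B$, then $(T\cdot S_b)$ is independent of $b$. Indeed, the Koszul complex on $S$ has $B$-flat terms, and its homology is finite over $B$. So its derived direct image is a perfect complex that commutes with base change.

(\ref{slice}.3) {\it Sums.} A slice cycle $\gamma$ over $Z$ gives a 0-cycle $\sum n_jx_j$ on $X_{\bar K}$, of degree $\deg\gamma:=(\gamma\cdot X_{\bar K})$. For $o\in X(\bar K)$, set
$$
\Sigma(\gamma):=
\begin{cases}
\sum n_j(x_j-o)\in A &\mbox{if }\deg\gamma=0,\\
o+\sum n_j(x_j-o)\in X_K &\mbox{if }\deg\gamma=1.
\end{cases}
$$
This is independent of $o$. A subscheme of $X_K\times_KB$ that is finite and flat of degree $m$ over a $K$-scheme $B$ defines a morphism $B\to\operatorname{Sym}^mX_K$, compatibly with base change \cite[XVII.6.3]{SGA4}. Hence $\Sigma(\gamma)$ is a $K$-point, and in a finite, flat family the sums form a morphism.
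\end{defn}

\begin{thm}\label{slice.thm}
Let $(z,Z)$ be strictly local, and let $F_i$ be the irreducible components of $\red X_z$.
\begin{enumerate}
\item There are slices $T_i$ over $Z$ with $(T_i\cdot F_j)=\delta_{ij}$.
\item If $\gamma$ is a slice cycle over $Z$ and $(\gamma\cdot F_i)=0$ for every $i$, then $\deg\gamma=0$ and $\Sigma(\gamma)\in\auto(X/Z)$.
\end{enumerate}
\end{thm}

\begin{proof}
The field $k:=k(z)$ is separably closed. So, by (\ref{ass}.2), the $F_i$ are geometrically integral and their smooth $k$-points are dense.

If $x\in X_z$ is an isolated zero on $X_z$ of $f=(f_1,\dots,f_d)\in\OO_{X,x}^d$, then
$$
T(x,f):=\spec\OO_{X,x}/(f)
$$
is a slice, because $Z$ is Henselian \cite[IV.18.5.11]{EGA}. Every slice over $Z$ is a sum of such. Choose a $k$-point $x_i\in F_i$ where $\red X_z$ is smooth, and lift local coordinates of $F_i$ at $x_i$ to $\OO_{X,x_i}$. The resulting slices $T_i$ prove (1).

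For (2), write $\gamma_1\sim\gamma_2$ if the two slice cycles have the same degree and the same intersection number with each $F_i$, and $\Sigma(\gamma_1-\gamma_2)\in\auto(X/Z)$. This is an equivalence relation, compatible with addition. It is enough to show that
$$
T\sim\textstyle\sum_i(T\cdot F_i)\,T_i\quad\mbox{for every connected slice $T$.}
$$

Choose an affine open $V\subset X$ that contains the $x_i$ and the closed point of $T$, and embed it in an affine space over $Z$. Let $P\cong\Aff^M_Z$ be the space of $d$-tuples of polynomials of degree $\leq r$ on that affine space. Clearing denominators and taking $r\geq 1$ large, we may assume that $T$ and the $T_i$ all have the form $T(x,p)$ with $p\in P(Z)$. Set
$$
I:=\{(x,p): p(x)=0\}\subset V\times_ZP.
$$
Solving for the constant terms gives $I\cong V\times\Aff^{M-d}$. So the irreducible components of $I_z$ are the $(F_i\cap V)\times\Aff^{M-d}$, and they have dimension $M=\dim P_z$.

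\smallskip
(\ref{slice.thm}.3) {\it Moving a slice.} Consider any slice $T(x,p)$ with $p\in P(Z)$. The point $(x,p(z))$ is isolated in its fiber of $I\to P$. Hence there are an \'etale neighborhood $(w,W)\to(p(z),P)$ and an open and closed $\cT\subset I\times_PW$, finite over $W$, whose only point over $w$ is $x$ \cite[IV.18.12.1]{EGA}. Thus $\cT$ is a slice over $W$. The section $p$ lifts to a section $\sigma_0$ of $W$ through $w$, and $\cT_{\sigma_0}=T(x,p)$. Since $W\to Z$ is smooth, the connected components of its fibers that meet $\sigma_0$ form an open set \cite[IV.15.6.5]{EGA}. Replace $W$ by this open set. We claim that
$$
\cT_\sigma\sim T(x,p)\quad\mbox{for every section $\sigma:Z\to W$.}
$$
The intersection numbers agree by (\ref{slice}.2), applied to $F_i\times W_z$. Over $W_K$, the finite scheme $\cT$ is cut out by $d$ equations in a smooth family of dimension $d$. So it is flat there, and of constant degree. Thus $\tau(u):=\Sigma\bigl(\cT_u-T(x,p)\bigr)$ is a morphism $W_K\to A$, and (\ref{homot}) proves the claim.

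\smallskip
(\ref{slice.thm}.4) {\it Slices near $T_i$.} Apply (\ref{slice.thm}.3) to $T_i$, and let $J_i\subset I_z$ be the image of the \'etale morphism $\cT_z\to I_z$. It is open, and it meets the $i$th component of $I_z$. We claim that
$$
T(x,p)\sim T_i\quad\mbox{whenever $p\in P(Z)$ and $(x,p(z))\in J_i$.}
$$
Indeed, $(x,p(z))$ is the image of a point of $\cT$, lying over some $w'\in W$. Since $W\to P$ is \'etale and $Z$ is strictly local, $p$ lifts to a section $\sigma$ through $w'$. Then $T(x,p)$ is a connected component of $\cT_\sigma$, and $\cT_\sigma\sim T_i$. Every connected component contributes a positive integer to $(\cT_\sigma\cdot\sum_jF_j)=1$. So there is only one, and $T(x,p)=\cT_\sigma$.

\smallskip
(\ref{slice.thm}.5) {\it General position.} The set $I_z\setminus\bigcup_iJ_i$ has dimension $<M$, so its image in $P_z$ is not dense. Now apply (\ref{slice.thm}.3) to $T$. Pick a $k$-point of $W_z$ that maps outside this image, and lift it to a section $\sigma$. By (\ref{slice.thm}.4), each connected component of $\cT_\sigma$ is equivalent to some $T_i$. Hence $T\sim\cT_\sigma\sim\sum_in_iT_i$ for some integers $n_i$. Intersecting with $F_i$ gives $n_i=(T\cdot F_i)$.
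\end{proof}

\section{Main theorem}

Over a general base, cohomology classes are replaced by the following notion from \cite[39]{K}. We need its constancy condition only for DVRs.

\begin{defn}[Numerical sections]\label{num}
A {\it numerical multisection} $\eta$ assigns an integer to each irreducible component of each geometric fiber of $\pi$, invariantly under Galois conjugation and field extension. It is extended linearly to $d$-cycles, and has to satisfy the following.
\begin{enumerate}
\item Let $C\to Z$ be a morphism from the spectrum of a DVR, and $S\subset X_C$ an integral, closed subscheme, flat of relative dimension $d$. Then $\eta$ has the same value on the cycles of the two geometric fibers of $S\to C$.
\end{enumerate}
It is a {\it numerical section} if $\eta(X_{\bar K})=1$.

By (\ref{slice}.2), a slice cycle $\gamma$ over $Z$ gives a numerical multisection $[\gamma]:F\mapsto(\gamma\cdot F)$.
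\end{defn}

\begin{lem}\label{open}
Let $Z$ be a scheme, $\pi$ projective and as in (\ref{ass}), and $\theta$ a numerical multisection. Then the set $Z^\theta$ of points over which $\theta$ vanishes identically is open.
\end{lem}

\begin{proof}
Let $Y\subset Z$ be closed and irreducible, with generic point $y$. By Noetherian induction, it is enough to show that $Z^\theta\cap Y$ is empty if $y\notin Z^\theta$, and contains a dense, open subset of $Y$ if $y\in Z^\theta$.

Choose a finite surjection $B\to Y$, with $B$ integral, such that the reduced irreducible components $G_m$ of $X_{k(B)}$ are geometrically integral. Every non-generic $b\in B$ is the center of a DVR with fraction field $k(B)$ \cite[II.7.1.7]{EGA}. Taking the closure of $G_m$ over this DVR, (\ref{num}.1) shows that $\theta(G_m)$ is also the value of $\theta$ on some cycle over $b$. This settles the case $y\notin Z^\theta$.

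Over a dense, open subset of $B$, the closures $\bar G_m\subset X_B$ cover $X_B$, and they are flat with geometrically integral fibers \cite[IV.9.7.7]{EGA}. For $b$ in this subset the above cycles are the $(\bar G_m)_b$, and these are all the components of the fiber. This settles the case $y\in Z^\theta$.
\end{proof}

\begin{thm}\label{main}
Let $\pi:X\to Z$ be an Abelian fiber space that satisfies (\ref{ass}). Every numerical section\footnote{The statement of \cite[Thm.40]{K} reads `multisection', but its proof takes $\eta$ to be a numerical section, as it must: $\eta=0$ is a numerical multisection even if there are multiple fibers.} $\eta$ canonically determines a translation-twist and a rational section
$$
\TT_\eta(X/Z)\to Z,\qquad s_\eta:Z\map\TT_\eta(X/Z).
$$
Their formation commutes with smooth base change and with localization.
\end{thm}

\begin{proof}
(\ref{main}.1) {\it Local sections.} Over the strict Henselization at a point $z$, set $\gamma:=\sum_i\eta(F_i)T_i$, with $T_i$ as in (\ref{slice.thm}.1). This slice cycle is defined over an \'etale neighborhood $U$ of $z$, and $\eta-[\gamma]$ vanishes over $z$. By (\ref{open}), we have $[\gamma]=\eta|_U$ after shrinking $U$.

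We thus get an \'etale cover $\{U_i\to Z\}$ by connected, affine schemes over which $\pi$ is projective, and slice cycles $\gamma_i$ over $U_i$ such that $[\gamma_i]=\eta|_{U_i}$. Call any such collection an {\it atlas} for $\eta$. Since $\deg\gamma_i=1$, the sum $s_i:=\Sigma(\gamma_i)$ is a rational section of $X_{U_i}$.

(\ref{main}.2) {\it Gluing.} Over $U_i\times_ZU_j$ we have $[\gamma_j-\gamma_i]=0$. Applying (\ref{slice.thm}.2) over every strict Henselization, we see that $s_j-s_i=\Sigma(\gamma_j-\gamma_i)$ lies in $\auto$ over each connected component. Let $\phi_{ij}$ be the corresponding automorphism. The identity $\phi_{jk}\circ\phi_{ij}=\phi_{ik}$ holds on the generic fibers, hence everywhere. \'Etale descent is effective for algebraic spaces, so the $X_{U_i}$ glue to a translation-twist $\TT_\eta(X/Z)$. Since $\phi_{ij}\circ s_i=s_j$, the $s_i$ descend to a rational section $s_\eta$.

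(\ref{main}.3) {\it Independence of choices.} The union of two atlases is an atlas. So the two resulting twists are isomorphic, by the unique isomorphism that is locally a translation and matches the rational sections.

Finally, under a smooth base change or a localization, an atlas for $\eta$ pulls back to an atlas for the pull-back of $\eta$. The $s_i$ and $\phi_{ij}$ pull back accordingly, hence so do $\TT_\eta(X/Z)$ and $s_\eta$.
\end{proof}

The multisections used in \cite[28--29]{K} are slices of the same kind as the $T_i$. Thus, by (\ref{slice.thm}.2), our twist agrees with the one constructed there.

\begin{say}[Proof of Theorem~\ref{main.C}]
Assume that there is a relatively ample analytic line bundle over a Euclidean neighborhood of $z$. By GAGA and Grothendieck's existence theorem it gives a line bundle on $X$ over $\widehat\OO_{Z,z}$. By Artin approximation \cite[1.12]{Art}, there is then a line bundle over an \'etale neighborhood of $z$ with the same, ample, restriction to $X_z$. So (\ref{ass}.1) holds in either case.

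A class in $H^{2d}(X,\ZZ)$ gives a section of $R^{2d}\pi_*\ZZ$, so let $\eta$ be such a section. If $B$ is connected and of finite type over $Z$, and $S\subset X_B$ is closed and flat of relative dimension $d$, then $\eta\cap[S_b]$ is constant on $B(\CC)$. Every reduced component of a geometric fiber is pulled back from such a family; assign this constant to it. The value is well defined, since any two ways of spreading out are dominated by a third. Flat families over DVRs spread out in the same way, which gives (\ref{num}.1). Thus $\eta$ defines a numerical section, and Theorem~\ref{main} applies. \qed
\end{say}

\end{document}
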